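\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Prime orbits of every translation flow are distributed like full orbits, outside a zero-dimensional set of time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every translation surface and every direction, we show that all orbits sampled at the times $sp$, with $p$ prime, have the same asymptotic distribution as the full orbits, unless $s$ belongs to a set of Hausdorff dimension zero. No Diophantine or genericity assumption is made on the flow.
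\end{abstract}

\section{Introduction}
Background on Sarnak's conjecture \cite{Sa} can be found in \cite{FKL}, and on translation surfaces in \cite{MT}. Gomilko, Kwietniak and Lema\'nczyk \cite{GKL} studied that conjecture by comparing the limit measures of an orbit under two weights, the uniform one and the logarithmic one. Behind the conjecture stands the corresponding problem for the weight carried by the primes: how is an orbit of a deterministic system distributed at prime times?

Averages along the primes converge almost everywhere \cite{Bo1}, \cite{Wi}, but their behaviour at \emph{every} point is understood for few systems; see \cite{FKR} for a list. These include rotations \cite{Vi}, nilsystems \cite{GT}, analytic skew products \cite{KLR}, some weakly mixing flows on the torus \cite{Kan}, and some interval exchanges with special combinatorics \cite{Bo3}, \cite{FM}. We ask what can be said about an arbitrary translation flow, for instance about an arbitrary direction in a rational billiard.

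Let $X$ be a compact translation surface with set of cone points $\Sigma$, and let $(\varphi_t)$ be the unit speed flow on $X$ in some direction. A point is \emph{regular} if its forward orbit never meets $\Sigma$. The letter $p$ denotes a prime, and $\pi(M)$ is the number of primes $p\le M$. We prove:

\begin{Th}\label{t:main}
For every translation surface $X$ and every direction there is a set $\mathcal{S}\subset(0,\infty)$ of Hausdorff dimension zero such that, for all $s\in(0,\infty)\setminus\mathcal{S}$ and all $f\in C(X)$,
\[
\lim_{M\to\infty}\ \sup_{x\text{ regular}}\left|\frac1{\pi(M)}\sum_{p\le M}f(\varphi_{sp}x)-\frac1{sM}\int_0^{sM}f(\varphi_tx)\,dt\right|=0.
\]
In particular, if the flow is uniquely ergodic, then $(\varphi_{sp}x)_p$ is equidistributed for every such $s$ and every regular $x$.
\end{Th}

For uniquely ergodic flows the primes may be replaced by any set of integers with counting function $M^{1-o(1)}$ (Corollary~\ref{c:sets}). Exceptional time steps do occur (Proposition~\ref{p:dense}). The theorem does not decide whether a prescribed $s$ is exceptional, so it falls short of a prime number theorem for a given interval exchange.

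The proof does not use renormalization. It rests on the fact that a long orbit consists of many copies of a few pieces, which is also behind Katok's theorem on the absence of mixing \cite{Kat}. We show that a function with many repeated pieces is almost orthogonal to most of its dilates. Bourgain's theorem on multiplicative convolutions \cite{Bo2} allows ``most'' to refer to any Frostman measure. The idea of varying a parameter to make a system orthogonal to an arbitrary fixed object appears, in qualitative form, in Chaika's work on interval exchanges \cite{Ch}.

\section{Repetitions and dilations}
\subsection{Correlation of a function with its dilates}
We write $e(t)=e^{2\pi it}$ and $\widehat v(\xi)=\int v(t)e(-t\xi)\,dt$. Norms and inner products are those of $L^2(\R)$. For $r>0$ and $\sigma\in\R$, the operator
\[
U_{r,\sigma}V(t)=r^{1/2}V(rt-\sigma)
\]
is unitary. These operators form a group, and $U_{r,\sigma}\mapsto r$ is a homomorphism.

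Let $0<\kappa<1$. A \emph{$\kappa$-Frostman measure} is a Borel probability measure $\nu$ with compact support in $(0,\infty)$ such that $\nu(I)\ll|I|^\kappa$ for all intervals $I$.

Let $N$ be large, let $1\le K\le N$, and put $H=N/K$. By an \emph{$(N,K)$-train} we mean a function $V=\sum_{a\in J}v(\cdot-a)$, where
\begin{enumerate}[(i)]
\item $J\subset\R$ has at most $K$ elements and is $H/2$-separated;
\item $v$ vanishes outside $[-H,H]$, and $\|v\|\le1$;
\item $\int_{|\xi|\le N^{-7/10}}|\widehat v(\xi)|^2\,d\xi\le 1/K$.
\end{enumerate}
The supports of the summands overlap boundedly, so $\|V\|^2\ll K$.

\begin{Prop}\label{p:self}
Let $\rho$ be a $\kappa$-Frostman measure with $|\widehat\rho(\xi)|\ll|\xi|^{-\tau}$ for some $\tau>0$. Put $\gamma=\min(\kappa,\tau)/50$ and $K=N^\gamma$. Then every $(N,K)$-train $V$ satisfies
\[
\int\sup_{\sigma\in\R}|\langle U_{r,\sigma}V,V\rangle|\,d\rho(r)\ll K^{19/20},
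\]
with an implied constant independent of $N$ and $V$.
\end{Prop}

\begin{proof}
Put
\[
L=N^{4/5},\qquad D=\lceil K^{1/2}\rceil,\qquad \eta=K^{-1/20}.
\]
Note that $L/H\le N^{-1/10}$. A \emph{test polynomial} is a function
\[
m(\xi)=\frac1D\sum_{j=1}^Dc_j\,e(-t_j\xi),
\]
where $|c_j|=1$ and the real numbers $t_1,\dots,t_D$ are $L$-separated.

We first isolate the frequencies at which test polynomials detect $v$. Start with $E=\emptyset$. As long as some test polynomial $m$ satisfies
\[
\int_{\{|m|>\eta\}\setminus E}|\widehat v|^2>\eta^2,
\]
add $\{|m|>\eta\}$ to $E$. By (ii), this stops after at most $\eta^{-2}$ steps. Let $m_i$ be the polynomials that were used. The final set $E$ satisfies
\begin{equation}\label{e:greedy}
\one_E\le\eta^{-2}\sum_i|m_i|^2,\qquad \|m\,\widehat v\,\one_{\R\setminus E}\|\le2\eta\quad\text{for every test polynomial }m.
\end{equation}

Let $v_r=U_{r,0}v$ and $\beta(r)=\|\widehat{v_r}\one_E\|$. A change of variable gives
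\[
\beta(r)^2=\int|\widehat v(\xi)|^2\,\one_E(r\xi)\,d\xi.
\]
If $m$ is a test polynomial and $|\xi|\ge N^{-7/10}$, then
\[
\int|m(r\xi)|^2\,d\rho(r)\le\frac1D+\max_{j\ne j'}|\widehat\rho((t_j-t_{j'})\xi)|\ll\frac1D+N^{-\tau/10}\ll K^{-1/2}.
\]
Together with (iii) and \eqref{e:greedy}, this yields
\begin{equation}\label{e:beta}
\int\beta(r)^2\,d\rho(r)\ll K^{-1}+\eta^{-4}K^{-1/2}\ll K^{-3/10}.
\end{equation}

Next, consider the correlation of two single pieces,
\[
C_r(t)=\langle v_r(\cdot-t),v\rangle=\int\widehat{v_r}(\xi)\,\overline{\widehat v(\xi)}\,e(-t\xi)\,d\xi.
\]
We have $|C_r|\le1$, and we claim that
\begin{equation}\label{e:few}
\text{any $L$-separated set has fewer than $D$ points with }|C_r|>\beta(r)+2\eta.
\end{equation}
Suppose that $t_1,\dots,t_D$ are such points. Choose $c_j$ with $c_jC_r(t_j)=|C_r(t_j)|$, and let $m$ be the corresponding test polynomial. Splitting the integral over $E$ and its complement, we get from \eqref{e:greedy} that
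\[
\frac1D\sum_{j=1}^D|C_r(t_j)|=\int m\,\widehat{v_r}\,\overline{\widehat v}\le\beta(r)+2\eta,
\]
which is a contradiction.

Finally, we expand
\begin{equation}\label{e:expand}
\langle U_{r,\sigma}V,V\rangle=\sum_{a,b\in J}C_r\Big(\frac{a+\sigma}r-b\Big).
\end{equation}
For $r$ in the support of $\rho$, the function $C_r$ vanishes outside an interval of length $O(H)$. By (i), only $O(K)$ terms in \eqref{e:expand} are nonzero.

Call $r$ \emph{resonant} if
\[
\Big|\frac{a-a'}r-(b-b')\Big|<L\quad\text{for some distinct }(a,b),(a',b')\in J^2.
\]
This condition does not involve $\sigma$. Since $L\le H/2$, it forces $a\ne a'$, and then $1/r$ lies within $2L/H$ of $(b-b')/(a-a')$. Hence the resonant points in the support of $\rho$ are covered by at most $K^4$ intervals of length $O(L/H)$. Their total measure is
\[
\ll K^4N^{-\kappa/10}\le K^{-1}.
\]
For resonant $r$ we bound \eqref{e:expand} by $O(K)$. For all other $r$, the arguments of $C_r$ in \eqref{e:expand} are $L$-separated, whatever the value of $\sigma$. Thus \eqref{e:few} gives
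\[
\sup_\sigma|\langle U_{r,\sigma}V,V\rangle|\ll D+K(\beta(r)+\eta).
\]
Integrating and using \eqref{e:beta}, we obtain the bound $O(1+K^{1/2}+K^{17/20}+K^{19/20})$.
\end{proof}

\subsection{Dilations drawn from a Frostman measure}
To remove the assumption of Fourier decay we use Bourgain's theorem (\cite{Bo2}, Theorem~7; see also \cite{BD}, Proposition~3.1): \emph{For every $\kappa\in(0,1)$ there are $k\in\N$ and $\tau>0$ such that every $\kappa$-Frostman measure $\mu$ on $[1/2,1]$ satisfies}
\[
\left|\int e(\xi x_1\cdots x_k)\,d\mu(x_1)\cdots d\mu(x_k)\right|\ll_\mu|\xi|^{-\tau}.
\]

\begin{Cor}\label{c:frostman}
For every $\kappa\in(0,1)$ there are $\gamma\in(0,1/50]$ and $c\in(0,1)$ with the following property. Let $\nu$ be a $\kappa$-Frostman measure on an interval $[S,1.1S]$, and let $K=N^\gamma$. Then, for every $(N,K)$-train $V$ and every $g\in L^2(\R)$,
\[
\int\sup_{\sigma\in\R}|\langle U_{s,\sigma}V,g\rangle|\,d\nu(s)\ll_\nu K^{1/2-c}\|g\|.
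\]
\end{Cor}

\begin{proof}
Take $k$ and $\tau$ from Bourgain's theorem, and $\gamma$ from Proposition~\ref{p:self}. Let $\rho$ be the distribution of $\prod_{i=1}^ks_i/s_i'$, where the $2k$ variables are independent with distribution $\nu$. Both $\rho$ and the distribution of $s_1/s_1'$ are $\kappa$-Frostman, and a dilate of the latter is supported on $[1/2,1]$. Hence $|\widehat\rho(\xi)|\ll|\xi|^{-\tau}$.

By continuity, the supremum in the statement may be taken over rational $\sigma$. So there are Borel functions $\sigma(s)$ and $z(s)$, with $|z(s)|=1$, such that $z(s)\langle U_{s,\sigma(s)}V,g\rangle$ is at least half of this supremum. Put
\[
P=\int z(s)\,U_{s,\sigma(s)}\,d\nu(s).
\]
The integral to be estimated is at most $2\|PV\|\,\|g\|$.

The operator $(P^*P)^k$ is an average of unimodular multiples of operators $U_{r,\sigma}$, in which $r$ has distribution $\rho$. We apply H\"older's inequality to the spectral measure of $V$ for the positive operator $P^*P$, and then Proposition~\ref{p:self}:
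\begin{align*}
\|PV\|^{2k}&\le\|V\|^{2k-2}\langle(P^*P)^kV,V\rangle\\
&\le\|V\|^{2k-2}\int\sup_\sigma|\langle U_{r,\sigma}V,V\rangle|\,d\rho(r)\ll K^{k-1/20}.
\end{align*}
This proves the assertion with $c=1/(40k)$.
\end{proof}

\subsection{Weighted sums over families of bounded rank}
Let $\cf$ be a translation invariant family of functions $\R\to\C$ which are $1$-Lipschitz and bounded by $1$. We say that $\cf$ has \emph{bounded rank} if there is $C\ge1$ with the following property. For all $H\ge1$ and $0<\vep<1$ there is a set $\cu(H,\vep)\subset\cf$ with at most $C\vep^{-C}$ elements, such that for each $F\in\cf$ one can find $G\in\cu(H,\vep)$ and $\sigma\in[0,H]$ with
\begin{equation}\label{e:rank}
|F(t)-G(t-\sigma)|\le\vep\qquad\text{for }0\le t\le H.
\end{equation}
The point is that the size of $\cu(H,\vep)$ does not grow with $H$.

From now on $N$ runs through the powers of $2$. Let $A=N^{2/3}$ and
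\[
Q_NF(t)=F(t)-\frac1A\int_0^AF(t+y)\,dy.
\]
Given $w\colon\N\to\C$, put $W_N=\big(\sum_{n\le N}|w(n)|^2\big)^{1/2}$ and
\[
\Delta_N(s)=\sup_{F\in\cf}\ \max_{M\le N}\Big|\sum_{n\le M}w(n)\,Q_NF(sn)\Big|.
\]
This is a continuous function of $s$, and trivially $\Delta_N(s)\le2N^{1/2}W_N$.

\begin{Prop}\label{p:weights}
Let $\cf$ have bounded rank. For every $\kappa\in(0,1)$ there is $\delta>0$ such that, for every $w\colon\N\to\C$, the set
\[
\{s>0:\ \Delta_N(s)>N^{1/2-\delta}W_N\text{ for infinitely many }N\}
\]
has Hausdorff dimension at most $\kappa$.
\end{Prop}

\begin{proof}
Take $\gamma$ and $c$ from Corollary~\ref{c:frostman}. Put
\[
K=N^\gamma,\qquad H=N/K,\qquad\vep=K^{-c/(2C+3)},
\]
and define $\delta$ by $\vep^{1/4}=N^{-2\delta}$.

Suppose that the Borel set in the statement has dimension greater than $\kappa$. Then so does its intersection with some interval $[S,1.1S]$. By Frostman's lemma (\cite{Ma}, Theorem~8.8), this intersection carries a $\kappa$-Frostman measure $\nu$. We will show that, for large $N$,
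\begin{equation}\label{e:goal}
\int\Delta_N(s)\,d\nu(s)\ll\vep^{1/4}N^{1/2}W_N.
\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, the set is then $\nu$-null, a contradiction. Below, implied constants may depend on $\nu$, $S$ and $C$.

\smallskip\noindent\emph{Decomposition into trains.} Let $T=(2S+1)N$ and fix $G\in\cu(T,\vep)$. Consider the $O(K)$ integers $j$ for which $[jH,(j+1)H)$ meets $[-T,T]$. By \eqref{e:rank}, there are $G_j\in\cu(H,\vep)$ and $\sigma_j\in[0,H]$ with
\[
|G(jH+t)-G_j(t-\sigma_j)|\le\vep\qquad\text{for }0\le t\le H.
\]
Let $\sigma_j'$ be the largest multiple of $\vep H$ not exceeding $\sigma_j$, and put
\[
u_j(t)=G_j(t-\sigma_j')\one_{[0,H)}(t),\qquad a_j=jH+\sigma_j-\sigma_j'.
\]
The points $a_j$ are $H/2$-separated. On $[-T,T]$, the sum $\sum_ju_j(\cdot-a_j)$ differs from $G$ by at most $\vep$, except on the intervals $[jH,jH+\vep H)$, where it differs by at most $3$.

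There are $O(\vep^{-C-1})$ possible functions $u_j$. We may therefore divide the indices $j$ into $O(\vep^{-C-1})$ groups, each of size at most $K$, so that $u_j$ is one and the same function $u$ within each group. For such a $u$, put $v=Q_Nu/(2\sqrt H)$. This function satisfies (ii), because $A\le H$. It also satisfies (iii), because
\[
|\widehat{Q_Nu}(\xi)|\le\pi A|\xi|\,|\widehat u(\xi)|\qquad\text{and}\qquad (AN^{-7/10})^2=N^{-1/15}=o(1/K).
\]
So $Q_N$ maps the sum over each group to $2\sqrt H$ times an $(N,K)$-train.

Now let $G$ vary, and apply \eqref{e:rank} with $T$ in place of $H$. We obtain a list $\mathcal V$ of $O(\vep^{-2C-1})$ trains with the following property. For every $F\in\cf$ there are a sublist $\mathcal V_F$ and a number $\sigma$ such that
\begin{equation}\label{e:approx}
\int_0^{T-A}\Big|Q_NF(t)-2\sqrt H\sum_{V\in\mathcal V_F}V(t-\sigma)\Big|^2dt\ll\vep N.
\end{equation}
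Here we used that $Q_N$ has norm at most $2$ from $L^2[0,T]$ to $L^2[0,T-A]$.

\smallskip\noindent\emph{From sums to inner products.} Let $\mathcal M$ be the set of multiples of $\vep N$ in $[0,N]$. By the Cauchy--Schwarz inequality, restricting $M$ to $\mathcal M$ changes $\Delta_N(s)$ by $O(\vep^{1/2}N^{1/2}W_N)$. For $M\in\mathcal M$ put
\[
g_M=\vep^{-1/2}\sum_{n\le M}\overline{w(n)}\,\one_{[n,n+\vep^{1/2})},\qquad\text{so that}\qquad\|g_M\|\le\vep^{-1/4}W_N.
\]
Since $Q_NF$ is $2$-Lipschitz, for $s\in[S,1.1S]$ we have
\[
\sum_{n\le M}w(n)\,Q_NF(sn)=\int Q_NF(st)\,\overline{g_M(t)}\,dt+O(\vep^{1/2}N^{1/2}W_N).
\]
On the support of $g_M$ we have $0\le st\le T-A$. Hence \eqref{e:approx} and the Cauchy--Schwarz inequality give
\[
\Delta_N(s)\ll\vep^{1/4}N^{1/2}W_N+\sqrt H\sum_{M\in\mathcal M}\sum_{V\in\mathcal V}\sup_\sigma|\langle U_{s,\sigma}V,g_M\rangle|.
\]
By Corollary~\ref{c:frostman}, the integral of the last term against $\nu$ is
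\[
\ll\sqrt H\cdot\vep^{-1}\cdot\vep^{-2C-1}\cdot K^{1/2-c}\cdot\vep^{-1/4}W_N=\vep^{3/4}N^{1/2}W_N.
\]
This proves \eqref{e:goal}.
\end{proof}

\section{Prime orbits of translation flows}
After a rotation, we may assume that $(\varphi_t)$ is the upward vertical flow. A \emph{left trajectory} is a continuous path $\ell\colon\R\to X$ which moves upwards at unit speed and which, at every visit to $\Sigma$, leaves an angle $\pi$ on its left. The forward orbit of a regular point is a half of a left trajectory. Exactly one left trajectory takes a given value in $X\setminus\Sigma$ at time $0$. For a cone point of angle $2\pi q$ there are $q$ of them.

Let $f\colon X\to\C$ be bounded by $1$ and $1$-Lipschitz for the flat metric. Put
\[
\cf_f=\{f\circ\ell:\ \ell\text{ is a left trajectory}\}.
\]

\begin{Prop}\label{p:rank}
The family $\cf_f$ has bounded rank.
\end{Prop}

\begin{proof}
Fix $H\ge1$ and $0<\vep<1$. As $X$ is a finite union of polygons, there is a set $\Sigma_\vep\supset\Sigma$ of $O(\vep^{-2})$ points which meets every open ball of radius $\vep/2$. Let $\cu(H,\vep)$ consist of the $O(\vep^{-2})$ functions $f\circ\ell$ with $\ell(0)\in\Sigma_\vep$. It suffices to show that every left trajectory $\ell$ stays, during $[0,H]$, within distance $\vep$ of a left trajectory which meets $\Sigma_\vep$ during $[0,H]$.

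If $\ell([0,H])$ meets $\Sigma_\vep$, there is nothing to prove. Otherwise, let $\Phi(t,y)$ be the point obtained by moving $\ell(t)$ horizontally to the right by $y$. Let $y_0>0$ be the supremum of those $y$ for which $\Phi$ is defined on $[0,H]\times[0,y]$ and avoids $\Sigma_\vep$ there.

For such $y$, the map $\Phi$ is a locally isometric immersion of a rectangle which contains no cone point. If $y\ge\vep$, its image contains a ball of radius $\vep/2$, which is impossible. Thus $y_0\le\vep$.

Being $1$-Lipschitz, $\Phi$ extends to $y=y_0$. The edge $\Phi(\cdot,y_0)$ meets $\Sigma_\vep$, by the maximality of $y_0$. It has the immersed rectangle on its left, so it is a piece of a left trajectory. Finally, $\Phi(t,y_0)$ is within distance $\vep$ of $\ell(t)$ for all $t\in[0,H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lipschitz functions are dense in the separable space $C(X)$, and a countable union of sets of dimension zero has dimension zero. So it is enough to treat one function $f$ as above.

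Let $w(n)=\log n$ if $n$ is prime, and $w(n)=0$ otherwise. Then $W_N\le N^{1/2}\log N$. We apply Proposition~\ref{p:weights} to $\cf_f$, for every $\kappa\in(0,1)$. It follows that $\Delta_N(s)=o(N)$ for all $s$ outside a set of dimension zero.

Fix such an $s$. Given $M$, let $N$ be the power of $2$ with $N/2<M\le N$. Uniformly in $F\in\cf_f$, we have
\begin{equation}\label{e:low}
\sum_{p\le M}F(sp)\log p=\int F(t)\,\omega(t)\,dt+o(M),\qquad \omega(t)=\frac1A\sum_{\substack{p\le M\\ t-A<sp\le t}}\log p.
\end{equation}
We now use the prime number theorem in short intervals \cite{Hu}: \emph{for each fixed $\theta>7/12$, we have $\sum_{y-h<p\le y}\log p\sim h$ as $y\to\infty$, uniformly for $y^\theta\le h\le y$.} Since $A\asymp M^{2/3}$, it gives
\[
\omega(t)=\frac{1+o(1)}s\qquad\text{uniformly for }\ \frac{sM}{\log M}\le t\le sM.
\]
Moreover, $\omega\ge0$ and $\int\omega=\sum_{p\le M}\log p\sim M$, so the remaining values of $t$ contribute $o(M)$. Hence \eqref{e:low} becomes
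\[
\frac1M\sum_{p\le M}F(sp)\log p=\frac1{sM}\int_0^{sM}F(t)\,dt+o(1).
\]
The logarithmic weights can be removed, because $\sum_{p\le M}\log(M/p)=o(M)$ and $\pi(M)\sim M/\log M$. This proves the first assertion.

For the second, consider normalized length measures on segments of regular orbits, with lengths tending to infinity. A long segment spends a proportion $O(\vep)$ of its time within distance $\vep$ of $\Sigma$. Therefore every weak-$*$ limit of these measures gives no mass to $\Sigma$, and it is invariant. If the flow is uniquely ergodic, the limit must be the normalized area $m_X$. In that case
\begin{equation}\label{e:ue}
\lim_{T\to\infty}\ \sup_{x\text{ regular}}\left|\frac1T\int_0^Tf(\varphi_tx)\,dt-\int f\,dm_X\right|=0,
\end{equation}
and the second assertion follows from the first.
\end{proof}

\begin{Remark}
Following \cite{GKL}, write $V(x)$ for the set of limit points of the measures $\frac1T\int_0^T\delta_{\varphi_tx}\,dt$. Let $V_s^{\rm pr}(x)$ be the set of limit points of $\frac1{\pi(M)}\sum_{p\le M}\delta_{\varphi_{sp}x}$. By Theorem~\ref{t:main},
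\[
V_s^{\rm pr}(x)=V(x)\qquad\text{for all $s\notin\mathcal S$ and all regular }x,
\]
even when $V(x)$ is uncountable. If the flow is minimal, the members of $V(x)$ have full support. In that case $\{\varphi_{sp}x: p\text{ prime}\}$ is dense, whether or not the flow is uniquely ergodic.
\end{Remark}

Under unique ergodicity, no arithmetic information is needed.

\begin{Cor}\label{c:sets}
Let $(\varphi_t)$ be a uniquely ergodic translation flow, and let $\mathcal A\subset\N$ satisfy $|\mathcal A\cap[1,M]|\ge M^{1-o(1)}$. Then, for all $s>0$ outside a set of Hausdorff dimension zero, the sequence $(\varphi_{sn}x)_{n\in\mathcal A}$ is equidistributed for every regular $x$.
\end{Cor}

\begin{proof}
Again it suffices to treat one Lipschitz function $f$. Apply Proposition~\ref{p:weights} to $\cf_f$ and $w=\one_{\mathcal A}$. Outside a set of $s$ of dimension at most $\kappa$, and with $N/2<M\le N$, we get
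\[
\sum_{\substack{n\in\mathcal A\\ n\le M}}f(\varphi_{sn}x)=\sum_{\substack{n\in\mathcal A\\ n\le M}}\frac1A\int_0^Af(\varphi_{sn+y}x)\,dy+O(M^{1-\delta}).
\]
The error is $o(|\mathcal A\cap[1,M]|)$. By \eqref{e:ue}, each term of the last sum is $\int f\,dm_X+o(1)$. As $\kappa$ is arbitrary, the corollary follows.
\end{proof}

\begin{Cor}\label{c:billiard}
Let $\Omega$ be a polygon whose angles are rational multiples of $\pi$. For almost every direction, and for every speed outside a set of Hausdorff dimension zero depending on that direction, the following holds. The positions at prime times of any billiard trajectory which has this initial velocity and avoids the vertices are equidistributed in $\Omega$.
\end{Cor}

\begin{proof}
Unfolding gives a translation surface $X$ and a continuous map $X\to\Omega$ which sends $m_X$ to the normalized area. The trajectories in question lift to regular orbits of the flow in the given direction \cite{MT}. By the theorem of Kerckhoff, Masur and Smillie \cite{KMS}, this flow is uniquely ergodic for almost every direction. Apply Theorem~\ref{t:main} with $s$ equal to the speed.
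\end{proof}

\section{Examples}
We finish by showing that the exceptional sets and the rank assumption cannot be dispensed with.

\begin{Prop}\label{p:dense}
The set $\mathcal S$ in Theorem~\ref{t:main} may have to be dense, even for a uniquely ergodic flow.
\end{Prop}

\begin{proof}
Take the flow on $\R^2/\Z^2$ with unit velocity $(a,b)$, where $a>0$ and $b/a$ is irrational. If $sa$ is rational, then the first coordinate of $\varphi_{sp}x$ takes only finitely many values.
\end{proof}

\begin{Prop}
For bounded weights, the set of $s$ with $\Delta_N(s)\ne o(N)$, which has dimension zero by Proposition~\ref{p:weights}, can be residual.
\end{Prop}

\begin{proof}
Let $\cf$ consist of the translates of $e(t)/(2\pi)$. This family has bounded rank. Let $N_j=2^{j^2}$, and let $(s_j)$ list every positive rational infinitely often. Put $w(1)=1$ and $w(n)=e(-s_jn)$ for $N_{j-1}<n\le N_j$. If $j$ is large and $|s-s_j|<1/(100N_j)$, then $\Delta_{N_j}(s)\ge N_j/(4\pi)$. The numbers $s$ which satisfy this for infinitely many $j$ form a dense $G_\delta$ set.
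\end{proof}

\begin{Prop}
Let $0<\alpha<1$. If $\cu(H,\vep)$ is allowed to have $O(\vep^{-2}H^\alpha)$ elements, then the exceptional set for the primes can have dimension at least $\alpha$.
\end{Prop}

\begin{proof}
Let $Z\subset[1/2,1]$ be a self-similar Cantor set of dimension $\alpha$, so that $Z$ is covered by $O(r^{-\alpha})$ intervals of length $r$. Let $\cf$ consist of the functions $e(\xi t+y)/(2\pi)$ with $\xi\in Z$ and $y\in\R$. They arise from the zero entropy flow $(\xi,y)\mapsto(\xi,y+t\xi)$ on $Z\times\R/\Z$. Approximating $\xi$ within $\vep/(2H)$ and $y$ within $\vep/2$ modulo $1$, we obtain \eqref{e:rank} with $O(\vep^{-2}H^\alpha)$ functions.

If $s=1/\xi$ with $\xi\in Z$, then $e(\xi sp)=1$ for all $p$, while the time averages of $e(\xi t)$ tend to $0$. These numbers $s$ form a set of dimension $\alpha$.
\end{proof}

\begin{Remark}
We do not know whether the set $\mathcal S$ in Theorem~\ref{t:main} can always be chosen countable, or whether it can be chosen empty for uniquely ergodic weakly mixing flows.
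\end{Remark}

\end{document}
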